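\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{sectsty}
\usepackage[a4paper, left=2.7cm, right=2.7cm, top=2.5cm]{geometry}
\usepackage{hyperref}
\sectionfont{\normalsize\centering}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\clos}{clos}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1:}\ }

\begin{document}
\begin{center}
\textbf{\textsf{A short proof of the structure theorem for zero sets\\
of real analytic Beltrami fields}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} Gerner showed that the zero set of a
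non-trivial real analytic Beltrami field on a Riemannian $3$-manifold is a
locally finite union of points, analytic curves with possible $C^1$-endpoints,
and tame knots. We give a short proof of this theorem in its full generality.
It needs neither semianalytic geometry nor the curve selection lemma. From
analytic geometry we use only the Weierstrass preparation theorem and the
Newton--Puiseux theorem for one function of two variables.}

\section{Introduction}

A vector field $\bm X$ on an oriented Riemannian $3$-manifold is called Beltrami
if it is divergence-free and $\curl\bm X=\lambda\bm X$ for a smooth function
$\lambda$. These fields describe force-free magnetic equilibria and steady flows
of ideal fluids \cite{AK98}. Here we are concerned with the set $K$ on which such
a field vanishes. B\"ar's theorem on first order elliptic systems \cite{B99}
implies that $K$ is countably $1$-rectifiable unless $\bm X\equiv0$, and a direct
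proof for Beltrami fields is given in \cite{G20b}. Non-degenerate zeros have
recently been studied by means of contact topology \cite{CK26}. For real analytic
fields, with zeros of any order, Gerner \cite[Theorem 2.3]{G20} proved that $K$
decomposes in a locally finite way into points and analytic curves, and that each
curve is closed, has $C^1$-endpoints or closes up to a tame knot. His proof, the
only one we know of, sorts the zeros by their order and shows by a rank argument
that the zeros of a given order form points and curves. It then uses the theory
of semianalytic sets \cite{BM88}, and repeatedly the curve selection lemma, to
control how these pieces accumulate and how the curves end. Tameness is obtained
by gluing local parametrisations and estimating a fractional power series.

We prove the same theorem by describing all of $K$ near a given zero at once.
The product rule shows that $K$ contains no surface. One polynomial division then
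shows that $K$ projects locally into a plane analytic curve. Two applications of
the Newton--Puiseux theorem turn this into an explicit parametrisation of $K$ by
finitely many disjoint arcs issuing from the given zero. Every assertion of the
theorem can be read off from these arcs. In particular, their unit tangents are
smooth up to the endpoint in the Puiseux parameter, so that tameness requires no
estimate.

The ingredients have a history. The absence of surfaces is the usual uniqueness
argument for a non-characteristic Cauchy problem, and is also contained in
\cite{B99,G20b}. B\"ar \cite{B97,B99} projects zero sets with the help of a
preparation theorem and resultants. In place of resultants we divide by a
polynomial of least degree, a standard device of elimination theory. It is
classical that a one-dimensional real analytic set is locally a finite union of
arcs, see \cite{L65} and, for algebraic curves, \cite[Lemma 3.3]{M68}. This fact is
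used for critical sets of harmonic functions in \cite{LM15}, for example. We do
not quote it, but prove what we need of it in Lemmas \ref{Step2} and \ref{Step3}.
The boundary chart in Lemma \ref{Step5} is the one used in \cite{G20}. Our
contribution is the short route through these ideas. The examples with torus
knots in \cite{G20} are independent of the structure theorem and are not
discussed here.

\section{Main results}

\textbf{Conventions:} Throughout, $M$ is a connected, oriented, real analytic
$3$-manifold without boundary, Hausdorff and second countable, and $g$ is a smooth
Riemannian metric on $M$. The operators $\nabla$, $\dv$, $\curl$, the cross
product and the Hausdorff dimension refer to $g$, and the empty set has dimension
$0$. `Analytic' means real analytic. A \textit{Beltrami field} is a vector field
$\bm X$ with $\dv\bm X=0$ and $\curl\bm X=\lambda\bm X$ for some
$\lambda\in C^\infty(M)$. Neither $g$ nor $\lambda$ has to be analytic.

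\medskip
The following two notions are those of \cite[Definitions 2.1 and 2.2]{G20}.

\begin{defn}[$C^1$-endpoints]\label{D1}
A set $L\subset M$ is an \textit{analytically embedded $1$-submanifold with
$C^1$-endpoints} if it has an atlas making it a $C^1$-embedded $1$-submanifold
with boundary, such that the transition maps are analytic on the manifold
interior and the interior is analytically embedded. Its \textit{endpoints} are
its boundary points.
\end{defn}

\begin{defn}[Tame knots]\label{D2}
A \textit{knot} is a subset of $M$ homeomorphic to $S^1$. It is \textit{tame} if
it is the image of a unit speed curve $\Gamma\in C^1([0,l],M)$, $l>0$, which is
smooth on $(0,l)$, is injective on $[0,l)$, satisfies $\Gamma(0)=\Gamma(l)$, and
whose geodesic curvature $\kappa$ satisfies $\int_0^l\kappa\,ds<\infty$.
\end{defn}

\noindent\textit{Remark:} The curve may have a corner or a cusp at $\Gamma(0)$.
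The link between finite total curvature and tameness in the classical sense goes
back to Milnor \cite{M50}.

\begin{thm}[Structure of the zero set, {\cite[Theorem 2.3]{G20}}]\label{MT}
Let $\bm X\not\equiv0$ be an analytic Beltrami field on $(M,g)$ with zero set $K$.
Then $K$ has Hausdorff dimension $0$ or $1$, and
\[
K=A\sqcup\bigsqcup_{n\in\mathbb N}L_n
\]
for a locally finite family of disjoint, possibly empty sets $\{A,L_1,L_2,\dots\}$
with the following properties.
\begin{enumerate}
\item[(i)] $A$ is discrete and closed in $M$.
\item[(ii)] Every non-empty $L_n$ is a connected, analytically embedded
$1$-submanifold without boundary.
\item[(iii)] For every $n$ exactly one of the following holds:
\begin{enumerate}
\item[(a)] $L_n$ is closed in $M$;
\item[(b)] $\clos(L_n)$ is a connected, analytically embedded $1$-submanifold with
$C^1$-endpoints and has at least one endpoint;
\item[(c)] $\clos(L_n)\neq L_n$ and $\clos(L_n)$ is a tame knot.
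\end{enumerate}
\item[(iv)] The set $\mathcal I$ of isolated points of $K$ is contained in $A$, and
$K\setminus\mathcal I=\bigcup_{n\in\mathbb N}\clos(L_n)$.
\end{enumerate}
\end{thm}

Corollaries 2.4 and 2.5 of \cite{G20} are both cases of the following consequence.

\begin{cor}\label{MC}
If $K$ is compact, then $\mathcal I$ is finite and $K\setminus\mathcal I$ is a
finite, possibly empty, union of tame knots and of analytically embedded
$1$-submanifolds with $C^1$-endpoints which are $C^1$-diffeomorphic to $[0,1]$.
Any two of these meet in at most finitely many points.
\end{cor}

\section{Proof of Theorem \ref{MT}}

Let $\mathcal O$ be the ring of germs of analytic functions of $(x,y)$ at
$0\in\mathbb R^2$. It is an integral domain. Apart from the identity theorem, the
implicit function theorem and the classification of $1$-manifolds \cite{M65}, we
use two textbook results.

\medskip\noindent
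\textit{Weierstrass preparation} \cite[\S6.1]{KP02}. Let $F(x,y,z)$ be analytic
near $0$, with $F(0)=0$ and $F(0,0,\cdot)\not\equiv0$. Then $F=eW$ near $0$, where
$e$ is analytic, $e(0)\neq0$, and $W\in\mathcal O[z]$ is monic.

\medskip\noindent
\textit{Newton--Puiseux theorem} \cite[Chapter 1]{CA00}. Let $f(u,v)$ be analytic
near $0$, with $f(0)=0$ and $f(0,\cdot)\not\equiv0$. Then there are an integer
$m\geq1$ and convergent complex power series $e,\alpha_1,\dots,\alpha_d$, with
$e(0)\neq0$ and $\alpha_i(0)=0$, such that
$f(s^m,v)=e(s,v)\prod_{i}(v-\alpha_i(s))$.

\medskip\noindent
In the second statement, the functions $a_i(s):=\operatorname{Re}\alpha_i(s)$ of
the real variable $s$ are analytic and vanish at $0$. For real $(u,v)$ near $0$
we obtain
\begin{equation}\label{Puiseux}
f(u,v)=0\ \text{ and }\ u\geq0\quad\Longrightarrow\quad
v=a_i\big(u^{1/m}\big)\ \text{ for some }i.
\end{equation}

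We divide the proof into five lemmas. Only the first one uses the Beltrami
equations.

\begin{lem}\label{Step1}
$K$ contains no (non-empty) analytically embedded surface.
\end{lem}

\pf{Lemma \ref{Step1}}Otherwise there are analytic coordinates $(x,y,z)$, ranging
over a cube centred at $0$, in which $\bm X$ vanishes on $\{z=0\}$. Since $M$ is
connected and $\bm X\not\equiv0$ is analytic, there is a least $k\geq1$ for which
$\partial_z^k\bm X$ does not vanish identically on $\{z=0\}$. By Taylor's formula
$\bm X=z^k\bm Y$, where $\bm Y$ is smooth and not identically zero on $\{z=0\}$.
Inserting this into the Beltrami equations and dividing by $z^{k-1}$ gives
\[
k\,g(\nabla z,\bm Y)=-z\dv\bm Y,\qquad
k\,\nabla z\times\bm Y=z\,(\lambda\bm Y-\curl\bm Y).
\]
Let $z\to0$. On $\{z=0\}$ the field $\bm Y$ is then both orthogonal and parallel
to $\nabla z\neq0$. So it vanishes there, a contradiction. $\square$

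\medskip
Now fix $p\in K$ and analytic coordinates $(x,y,z)$ centred at $p$. Let $F$ be the
sum of the squares of the components of $\bm X$. It is analytic, its zero set in
the chart is $K$, and its germ at $0$ is non-zero. After a linear change of
coordinates we have $F(0,0,\cdot)\not\equiv0$.

\begin{lem}\label{Step2}
There is a non-zero $D\in\mathcal O$ with $D(x,y)=0$ for all $(x,y,z)\in K$ near $0$.
\end{lem}

\pf{Lemma \ref{Step2}}Let $J\subset\mathcal O[z]$ be the ideal of polynomials which
vanish on $K$ near $0$. By Weierstrass preparation there is a monic $W\in J$ whose
zero set near $0$ is exactly $K$. Choose a non-zero $P\in J$ of least degree $d$.
If $d=0$, take $D=P$.

Suppose that $d\geq1$, and let $c\in\mathcal O$ be the leading coefficient of $P$.
Long division gives $c^\nu W=QP+R$ with an integer $\nu\geq0$ and
$Q,R\in\mathcal O[z]$, $\deg R<d$. Since $R\in J$, minimality forces $R=0$, so
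\begin{equation}\label{Division}
c^\nu W=QP.
\end{equation}
The polynomial $c\,\partial_zP$ is non-zero and has degree $d-1$, so it is not in
$J$. Hence there are points $q\in K$ arbitrarily close to $0$ with $P(q)=0$,
$c(q)\neq0$ and $\partial_zP(q)\neq0$. Near such a point $\{P=0\}$ is an analytic
surface by the implicit function theorem, and $W$ vanishes on it by
\eqref{Division}. This contradicts Lemma \ref{Step1}. $\square$

\begin{lem}\label{Step3}
Every $p\in K$ has an open neighbourhood $U_p$ such that
\[
K\cap U_p=\{p\}\sqcup B_1\sqcup\dots\sqcup B_r,\qquad r\geq0,
\]
where each $B_j$ is open in $K$ and is an analytically embedded $1$-submanifold.
Moreover $B_j=\gamma_j((0,\epsilon))$ for an injective analytic curve
$\gamma_j:[0,\epsilon]\to M$ with $\gamma_j(0)=p$ and
\begin{equation}\label{Velocity}
\dot\gamma_j(t)=t^{k_j-1}\bm w_j(t),
\end{equation}
where $k_j\geq1$ is an integer and $\bm w_j$ is analytic and nowhere zero on
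$[0,\epsilon]$. We call the $B_j$ the \textit{branches} at $p$.
\end{lem}

\pf{Lemma \ref{Step3}}A linear change of $(x,y)$ achieves $D(0,\cdot)\not\equiv0$
and does not affect $F(0,0,\cdot)$. Fix a sign $\sigma=\pm1$, and let
$(x,y,z)\in K$ be close to $0$ with $\sigma x\geq0$. By \eqref{Puiseux}, applied to
$D(\sigma u,v)$, we have
\[
x=\sigma s^m,\qquad y=a_i(s),\qquad\text{where }s=|x|^{1/m},
\]
for one of finitely many analytic functions $a_i$. Next apply \eqref{Puiseux} to
each of the functions $(s,z)\mapsto F(\sigma s^m,a_i(s),z)$, which for $s=0$ reduce
to $F(0,0,\cdot)\not\equiv0$. This gives $z=b_{ih}(s^{1/m_i})$ for one of finitely
many analytic functions $b_{ih}$. Let $N$ be a common multiple of all the numbers
$mm_i$, for both signs. Then $s$ and $s^{1/m_i}$ are positive integer powers of
$t=|x|^{1/N}$. We have thus found $\rho>0$ and finitely many curves
\begin{equation}\label{Curves}
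\gamma_j(t)=\big(\pm t^N,\,y_j(t),\,z_j(t)\big),\qquad\gamma_j(0)=0,
\end{equation}
analytic near $t=0$, such that every $(x,y,z)\in K\cap(-\rho,\rho)^3$ equals
$\gamma_j(|x|^{1/N})$ for some $j$.

Choose $\epsilon>0$ so small that all $\gamma_j$ map $[0,\epsilon]$ into this cube,
and that each of the analytic maps $F\circ\gamma_j$ and $\gamma_i-\gamma_j$ either
vanishes identically or has no zero in $(0,\epsilon]$. Discard repetitions and all
curves with $F\circ\gamma_j\not\equiv0$. For the remaining curves put
$B_j:=\gamma_j((0,\epsilon))$, and let
$U_p:=(-\epsilon^N,\epsilon^N)\times(-\rho,\rho)^2$. Then $K\cap U_p$ is the union of
$\{p\}$ and the $B_j$.

The first coordinate in \eqref{Curves} determines $t\geq0$. Therefore the
$\gamma_j$ are injective on $[0,\epsilon]$, the union is disjoint, and each $B_j$ is
the graph of an analytic map over an open interval of the $x$-axis. The sets
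$\{p\}\cup B_i=\gamma_i([0,\epsilon])\cap U_p$ are closed in $U_p$, so each $B_j$ is
open in $K$. Finally, $\dot\gamma_j(t)\neq0$ for $t>0$ by \eqref{Curves}, and
factoring out the largest possible power of $t$ gives \eqref{Velocity}. $\square$

\medskip
Let $A$ be the set of points of $K$ near which $K$ is not an analytically embedded
$1$-submanifold without boundary. Then $K\setminus A$ is such a submanifold. Let
$L_1,L_2,\dots$ be its connected components, followed by empty sets if there are
only finitely many. Property (ii) holds by construction. As $K$ is closed in $M$
and $L_n$ is closed in $K\setminus A$, we also have
\begin{equation}\label{Frontier}
\clos(L_n)\setminus L_n\subseteq A.
\end{equation}

\begin{lem}\label{Step4}
The family $\{A,L_1,L_2,\dots\}$ is locally finite and satisfies (i) and (iv), and
$K$ has Hausdorff dimension $0$ or $1$.
\end{lem}

\pf{Lemma \ref{Step4}}By Lemma \ref{Step3} every branch lies in $K\setminus A$ and
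hence, being connected, in a single $L_n$. So $U_p$ contains at most one point of
$A$ and meets only finitely many $L_n$. The sets $U_p$ and $M\setminus K$ form an
open cover of $M$, which proves local finiteness and (i). In particular $A$ is
countable. Thus $K$ has dimension $0$ if all $L_n$ are empty, and dimension $1$
otherwise.

A point of $\clos(L_n)$ lies in $K$ and is not isolated in $K$, because $L_n$ has no
isolated points. Conversely, a non-isolated point of $K$ has at least one branch,
and so lies in some $\clos(L_n)$. This proves (iv). $\square$

\begin{lem}\label{Step5}
Every $L=L_n$ satisfies exactly one of the conditions (a), (b), (c).
\end{lem}

\pf{Lemma \ref{Step5}}The conditions exclude each other, since neither $L$ nor a
circle has boundary points. Suppose that $L$ is not closed. At a point
$p\in\clos(L)\setminus L$ every branch either lies in $L$ or is disjoint from $L$,
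and at least one lies in $L$.

\medskip\noindent
\textit{Case 1: At every $p\in\clos(L)\setminus L$ exactly one branch lies in $L$.}
Let $\gamma,k,\bm w$ belong to this branch. The other branches are open in $K$ and
miss $L$, so $\clos(L)\cap U_p=\gamma([0,\epsilon))$. The map
\[
\beta:[0,\epsilon^k)\to\clos(L)\cap U_p,\qquad\beta(u):=\gamma\big(u^{1/k}\big),
\]
is a homeomorphism and is analytic for $u>0$. By \eqref{Velocity} its derivative
is $\dot\beta(u)=\frac1k\bm w(u^{1/k})$, so $\beta$ is a $C^1$-immersion up to
$u=0$. Add these boundary charts to the analytic atlas of $L$. Different charts
overlap only within $L$, so all transition maps are analytic. As $\clos(L)$ is
connected, (b) holds.

\medskip\noindent
\textit{Case 2: At some $p\in\clos(L)\setminus L$ two different branches lie in $L$.}
The connected $1$-manifold $L$ is not compact, so there is a unit speed
diffeomorphism $\Gamma:(a,b)\to L$ with $-\infty\leq a<b\leq\infty$. Let
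$\gamma,\bm w$ belong to either of the two branches. The function
$s:=\Gamma^{-1}\circ\gamma$ is strictly monotone on $(0,\epsilon)$, and
$|\dot s|=|\dot\gamma|_g$ is bounded. So $s(t)$ has a finite limit as $t\to0$. Since
$p\notin L$, this limit is $a$ or $b$. The two branches are disjoint, so one of
them yields $a$ and the other $b$. Hence we may assume $(a,b)=(0,l)$ with
$l<\infty$, and $\Gamma$ extends continuously by $\Gamma(0)=\Gamma(l)=p$. Its image
$L\cup\{p\}$ is compact and therefore equals $\clos(L)$. Since $\Gamma$ is injective
on $[0,l)$, this set is a knot.

By \eqref{Velocity}, along each of the two branches we have
\[
\dot\Gamma(s(t))=\pm\bm T(t),\qquad
\kappa(s(t))\,|\dot s(t)|=|D_t\bm T(t)|_g,\qquad
\text{where }\bm T:=\frac{\bm w}{|\bm w|_g}
\]
and $D_t$ is the covariant derivative along $\gamma$. The field $\bm T$ is smooth on
the closed interval $[0,\epsilon]$. So $\dot\Gamma$ has a limit of unit length at
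each end, which makes $\Gamma$ a unit speed $C^1$-curve on $[0,l]$. Further, each
of the two branches contributes the finite amount
$\int_0^\epsilon|D_t\bm T|_g\,dt$ to $\int_0^l\kappa\,ds$. The remaining parameters
form a compact subinterval of $(0,l)$, on which $\kappa$ is continuous. Thus (c)
holds, and Theorem \ref{MT} is proved. $\square$

\medskip
\pf{Corollary \ref{MC}}If $K$ is compact, then $A$ is finite and only finitely many
$L_n$ are non-empty. By the classification of compact $1$-manifolds, a non-empty
$\clos(L_n)$ is a smoothly embedded circle, hence a tame knot, in case (a), and is
$C^1$-diffeomorphic to $[0,1]$ in case (b). By \eqref{Frontier} different closures
meet only in $A$. $\square$

\medskip\noindent
\textit{Remark:} The proof of Lemma \ref{Step1} only needs $\lambda$ to be locally
bounded. Theorem \ref{MT} therefore also holds for analytic fields which are weak
Beltrami fields in the sense of \cite{G20b}.

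{\small
\begin{thebibliography}{99}

\bibitem{AK98}
V.I. Arnold and B.A. Khesin.
\newblock {\em Topological Methods in Hydrodynamics}.
\newblock Springer, 1998.

\bibitem{B97}
C.~B\"ar.
\newblock On nodal sets for Dirac and Laplace operators.
\newblock {\em Comm. Math. Phys.}, 188:709--721, 1997.

\bibitem{B99}
C.~B\"ar.
\newblock Zero sets of solutions to semilinear elliptic systems of first order.
\newblock {\em Invent. Math.}, 138:183--202, 1999.

\bibitem{BM88}
E.~Bierstone and P.D. Milman.
\newblock Semianalytic and subanalytic sets.
\newblock {\em Publ. Math. IH\'ES}, 67:5--42, 1988.

\bibitem{CK26}
R.~Cardona and W.~Kepplinger.
\newblock Contact topology and intrinsic characterization of transversely
vanishing curl eigenforms.
\newblock arXiv:2610.36212, 2026.

\bibitem{CA00}
E.~Casas-Alvero.
\newblock {\em Singularities of Plane Curves}.
\newblock Cambridge University Press, 2000.

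\bibitem{G20b}
W.~Gerner.
\newblock Typical field lines of Beltrami flows and boundary field line behaviour
of Beltrami flows on simply connected, compact, smooth manifolds with boundary.
\newblock arXiv:2005.06590, 2020.

\bibitem{G20}
W.~Gerner.
\newblock Zero set structure of real analytic Beltrami fields.
\newblock arXiv:2005.07620, 2020.

\bibitem{KP02}
S.G. Krantz and H.R. Parks.
\newblock {\em A Primer of Real Analytic Functions}.
\newblock Birkh\"auser, second edition, 2002.

\bibitem{LM15}
A.~Logunov and E.~Malinnikova.
\newblock On ratios of harmonic functions.
\newblock {\em Adv. Math.}, 274:241--262, 2015.

\bibitem{L65}
S.~\L{}ojasiewicz.
\newblock {\em Ensembles semi-analytiques}.
\newblock IH\'ES, Bures-sur-Yvette, 1965.

\bibitem{M50}
J.W. Milnor.
\newblock On the total curvature of knots.
\newblock {\em Ann. of Math.}, 52:248--257, 1950.

\bibitem{M65}
J.W. Milnor.
\newblock {\em Topology from the Differentiable Viewpoint}.
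\newblock University Press of Virginia, 1965.

\bibitem{M68}
J.W. Milnor.
\newblock {\em Singular Points of Complex Hypersurfaces}.
\newblock Princeton University Press, 1968.

\end{thebibliography}}
\end{document}
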